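\documentclass[a4paper,12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\univ}{\mathrm{US}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{A short proof that the universal sequence generates balanced Steinhaus figures modulo an odd number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short, self-contained proof of Chappelon's theorem that a single sequence of integers generates balanced Steinhaus triangles, Pascal triangles, trapezoids and lozenges modulo every odd number $n$. In triangular coordinates, each term of the orbit of this sequence is, up to sign, one third of a difference of two coordinates. The multiplicities in a centered triangle are then given by a product formula, and the congruences of the theorem are read off its factors. The same formula raises from $2/3$ to $5/6$ the proportion of admissible orders obtained for balanced triangles, when $n$ is a power of a prime greater than $3$.
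\end{abstract}

\section{Introduction}

Let $S=(a_j)_{j\in\Z}$ be a sequence of integers and let $\N=\{0,1,2,\ldots\}$. The \textit{orbit} of $S$ is the array $(a_{i,j})_{i\in\N,\,j\in\Z}$ given by
$$
a_{0,j}=a_j,\qquad a_{i+1,j}=a_{i,j}+a_{i,j+1}.
$$
The index $i$ numbers the \textit{rows}. A \textit{figure} is a finite set of positions $(i,j)$, and it is \textit{balanced} modulo $n$ if all residue classes modulo $n$ occur equally often among its terms $a_{i,j}$. The five kinds of \textit{Steinhaus figures} are the following, where $i_0\in\N$, $j_0\in\Z$ and $1\leq h\leq m$ are fixed and $x,y,z$ run through $\N$.
\begin{itemize}
\item A \textit{Steinhaus triangle} of order $m$ consists of the positions $(i_0+x,\,j_0+y)$ with $x+y<m$. Its first $h$ rows form a \textit{Steinhaus trapezoid} of order $m$ and height $h$.
\item A \textit{Pascal triangle} of order $2m-1$ consists of the positions $(i_0+y+z,\,j_0-y)$ with $y+z<m$. Its last $h$ rows form a \textit{Pascal trapezoid} of order $2m-1$ and height $h$.
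\item A \textit{lozenge} of order $2m-1$ consists of the positions $(i_0+y+z,\,j_0-y)$ with $y,z<m$.
\end{itemize}
Both kinds of triangles have $m$ rows and $\binom{m+1}{2}$ terms. Their order is called \textit{admissible} if $n$ divides $\binom{m+1}{2}$.

Steinhaus \cite{St} asked for balanced triangles modulo $2$, and Harborth \cite{Ha} constructed them for all admissible orders. Molluzzo \cite{Mo} extended the question to every modulus.

\begin{prob}[Molluzzo]
Given $n\geq1$, is every admissible order the order of some Steinhaus triangle that is balanced modulo $n$?
\end{prob}

The answer is positive for the powers of $3$ \cite{Ch08}, for $n=4$ \cite{CE} and for $n=5,7$, and it is negative for $n=15,21$; see the introduction of \cite{Ch25} for the history. To treat all odd moduli at once, Chappelon \cite{Ch11} introduced the \textit{universal sequence} $\univ=(a_j)_{j\in\Z}$, where
$$
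a_{3q}=q,\qquad a_{3q+1}=-1-2q,\qquad a_{3q+2}=q+1\qquad(q\in\Z).
$$
Our purpose is to give a short proof of his main theorem.

\begin{thm}[{Chappelon \cite[Theorem~1.3]{Ch11}}]\label{main}
For every odd $n\geq1$, the orbit of $\univ$ contains figures of the following kinds and sizes that are balanced modulo $n$:
\begin{itemize}
\item Steinhaus triangles of order $m$, whenever $m\equiv0\pmod n$ or $m\equiv-1\pmod{3n}$;
\item Steinhaus trapezoids of each of these orders and of height $h$, whenever $h\equiv m\pmod n$ or $h\equiv m+1\pmod{3n}$;
\item Pascal triangles of order $2m-1$, whenever $m\equiv-1\pmod n$ or $m\equiv0\pmod{3n}$;
\item Pascal trapezoids of each of these orders and of height $h$, whenever $h\equiv m+1\pmod n$ or $h\equiv m\pmod{3n}$;
\item lozenges of order $2m-1$, whenever $m\equiv0\pmod n$.
\end{itemize}
\end{thm}

If $n$ is an odd prime power, admissibility means $m\equiv0$ or $-1\pmod n$. These are six classes modulo $3n$, and the theorem covers four of them for each kind of triangle. If $n$ is odd and square-free, it covers every size of lozenge whose number of terms, $m^2$, is divisible by $n$.

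The proof in \cite{Ch11} starts from a balance theorem for doubly arithmetic triangles. Splitting a triangle into $36$ of these settles the case $m\equiv0$ or $-1\pmod{6n}$. Two refinements then lead from $6n$ to $3n$ and from $3n$ to $n$, each with its own symmetry, dissection and linear system of multiplicity functions. Arithmetic triangles were later generalized to simplices \cite{Ch15}. They are used again in \cite{Ch25}, which revisits odd moduli and constructs, for every $n$, balanced Steinhaus triangles of all orders divisible by $12n$. We know of no earlier proof of the whole of Theorem~\ref{main} other than the original one.

Our approach is to count in $\Z$ first and to reduce modulo $n$ at the end. Section~2 expresses each term of the orbit as one of three linear forms, selected by a congruence modulo $3$. In Section~3, all three forms are put into one generating function, so that the selection never has to be made. In Section~4, this function is factored and Theorem~\ref{main} follows. Section~5, which is not needed for the proof, gives further orders and an open problem.

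\section{The orbit of the universal sequence in the integers}

From now on, $(a_{i,j})$ is the orbit of $\univ$. We identify the position $(i,j)$ with the \textit{cell} $(i,j,k)$, where
$$
i+j+k=-1,
$$
and we call $j-i$, $k-j$ and $i-k$ the \textit{differences} of this cell. The next statement is a symmetric form of explicit formulas found in \cite[proofs of Propositions~3.4 and~5.5]{Ch11}.

\begin{prop}\label{closed}
Exactly one difference of the cell $(i,j,k)$ is a multiple of $3$. If we write it as $3b_{i,j}$, then $a_{i,j}=(-1)^ib_{i,j}$.
\end{prop}

\begin{proof}
Let $(A,B,C)=(j-i,\,k-j,\,i-k)$. Then $B=A-1-3j$ and $C=A+1+3i$, which gives the first assertion. For $i=0$ and $j=3q$, $3q+1$, $3q+2$, the multiple of $3$ is respectively $A=3q$, $B=3(-1-2q)$, $C=3(q+1)$. Thus $b_{0,j}=a_{0,j}$.

It remains to check that $b_{i,j}+b_{i,j+1}+b_{i+1,j}=0$. The following table shows the multiple of $3$ in each of these three cells, according to the class of $A$ modulo $3$.
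$$
\begin{array}{c|c|ccc}
\text{cell}&\text{differences}&A\equiv0&A\equiv1&A\equiv2\\ \hline
(i,j,k)&(A,\ B,\ C)&A&B&C\\
(i,j+1,k-1)&(A+1,\ B-2,\ C+1)&B-2&C+1&A+1\\
(i+1,j,k-1)&(A-1,\ B-1,\ C+2)&C+2&A-1&B-1
\end{array}
$$
Each of the last three columns has sum $A+B+C=0$.
\end{proof}

\section{Centered figures: a criterion for balance}

We say that a figure $F$ is \textit{centered} if it is invariant under the reflection $(i,j,k)\mapsto(i,k,j)$. We associate with $F$ the Laurent polynomial
$$
P_F(t)=\sum_{(i,j,k)\in F}\left(t^{j-i}+t^{k-j}+t^{i-k}\right).
$$

\begin{prop}\label{criterion}
Let $n\geq1$ and let $F$ be a centered figure. If $P_F(\zeta)=0$ for every complex number $\zeta\neq1$ with $\zeta^{3n}=1$, then $F$ is balanced modulo $n$.
\end{prop}

\begin{proof}
The reflection preserves each row and changes the differences $(A,B,C)$ into $(-C,-B,-A)$, so $b_{i,k}=-b_{i,j}$. Hence, in each row of $F$, the multiset of the $b_{i,j}$ is invariant under negation. By Proposition~\ref{closed}, it is therefore equal to the multiset of the $a_{i,j}$.

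Let $v\in\Z$. A cell has exactly one difference congruent to $3v$ modulo $3n$ if $b_{i,j}\equiv v\pmod n$, and it has none otherwise. So the number of terms of $F$ congruent to $v$ modulo $n$ is the sum of the coefficients of $P_F$ at the exponents congruent to $3v$ modulo $3n$. This sum is
$$
\frac1{3n}\sum_{\zeta^{3n}=1}\zeta^{-3v}P_F(\zeta)=\frac{P_F(1)}{3n},
$$
which does not depend on $v$.
\end{proof}

\begin{rem}
The use of antisymmetric rows to remove signs is due to Chappelon \cite{Ch08,Ch11}. It appears in the above form in \cite[Section~2]{Ch25}, together with the dihedral symmetry of the rule $b_{i,j}+b_{i,j+1}+b_{i+1,j}=0$. The last step of the proof is the classical roots of unity filter.
\end{rem}

\section{Balanced figures modulo an odd number}

For $m\in\N$, let $T_m=\{(x,y,z)\in\N^3\mid x+y+z=m-1\}$. For $p\in\N$, consider the sets of cells
\begin{align*}
\nabla_m(p)&=\{i\geq 2p-m,\ j\geq-p,\ k\geq-p\}=(2p-m,\,-p,\,-p)+T_m,\\
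\Delta_m(p)&=\{i\leq 2p+m,\ j<-p,\ k<-p\}=(2p+m,\,-1-p,\,-1-p)-T_m,
\end{align*}
where $2p\geq m$ is always assumed for $\nabla_m(p)$. The first is the Steinhaus triangle of order $m$ with $(i_0,j_0)=(2p-m,-p)$. The second is the Pascal triangle of order $2m-1$ with $(i_0,j_0)=(2p+1,-1-p)$. Both are centered, and both are empty for $m=0$.

\begin{prop}\label{product}
Let $F=\nabla_m(p)$ and $s=m-3p$, or let $F=\Delta_m(p)$ and $s=m+1+3p$. Then
\begin{equation}\label{formula}
P_F(t)=\left(t^{-s}+1+t^{s}\right)t^{1-m}\,\frac{(1-t^m)(1-t^{m+1})}{(1-t)(1-t^2)}.
\end{equation}
\end{prop}

\begin{proof}
The differences of the cell indexed by $(x,y,z)\in T_m$ are
$$
(y-x+s,\ z-y,\ x-z-s)\ \text{ in }\nabla_m(p),\qquad
(x-y-s,\ y-z,\ z-x+s)\ \text{ in }\Delta_m(p).
$$
Since $T_m$ is invariant under all permutations of the coordinates, we have in both cases $P_F(t)=(t^{-s}+1+t^s)\sum_{T_m}t^{y-x}$. The points of $T_m$ with $x+y=\ell-1$ contribute $t^{1-\ell}+t^{3-\ell}+\cdots+t^{\ell-1}$ to the last sum, so
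\[
\sum_{T_m}t^{y-x}=\sum_{\ell=1}^m\frac{t^\ell-t^{-\ell}}{t-t^{-1}}
=\frac{1-t^{-m-1}}{t-t^{-1}}\sum_{\ell=1}^m t^\ell
=t^{1-m}\,\frac{(1-t^m)(1-t^{m+1})}{(1-t)(1-t^2)}.\qedhere
\]
\end{proof}

\begin{rem}
The fraction in \eqref{formula} is the classical Gaussian binomial coefficient $\binom{m+1}{2}_t$. Its zeros replace the theorem on doubly arithmetic triangles \cite[Theorem~2.2]{Ch11}; they correspond to the case of common differences $-1$ and $1$.
\end{rem}

We can now prove Theorem~\ref{main}, in a form that locates the figures. Put
$$
\mathcal S=\{m\in\N : n\mid m\ \text{ or }\ 3n\mid m+1\},\qquad
\mathcal P=\{m\in\N : n\mid m+1\ \text{ or }\ 3n\mid m\}.
$$
The conditions on $h$ in Theorem~\ref{main} say exactly that $m-h\in\mathcal S$ for Steinhaus trapezoids and that $m-h\in\mathcal P$ for Pascal trapezoids.

\begin{thm}\label{located}
Let $n$ be odd and let $p\geq m/2$ be a multiple of $n$. The following figures in the orbit of $\univ$ are balanced modulo $n$:
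\begin{itemize}
\item the Steinhaus triangle $\nabla_m(p)$, if $m\in\mathcal S$;
\item the Steinhaus trapezoid $\nabla_m(p)\setminus\nabla_{m-h}(p)$, if $m\in\mathcal S$ and $m-h\in\mathcal S$;
\item the Pascal triangle $\Delta_m(0)$, if $m\in\mathcal P$;
\item the Pascal trapezoid $\Delta_m(0)\setminus\Delta_{m-h}(0)$, if $m\in\mathcal P$ and $m-h\in\mathcal P$;
\item the lozenge $\{-m\leq j\leq-1,\ -m\leq k\leq-1\}$ of order $2m-1$, if $m\geq1$ and $n\mid m$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\zeta\neq1$ satisfy $\zeta^{3n}=1$. Then $\zeta^{3p}=1$, and $\zeta^2\neq1$ because $3n$ is odd. By the identity $(u^{-1}+1+u)(1-u)=u^{-1}(1-u^3)$, applied to $u=\zeta^m$ and to $u=\zeta^{m+1}$, formula \eqref{formula} becomes
$$
P_{\nabla_m(p)}(\zeta)=\zeta^{1-2m}\,\frac{(1-\zeta^{3m})(1-\zeta^{m+1})}{(1-\zeta)(1-\zeta^2)},\qquad
P_{\Delta_m(0)}(\zeta)=\zeta^{-2m}\,\frac{(1-\zeta^{m})(1-\zeta^{3(m+1)})}{(1-\zeta)(1-\zeta^2)}.
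$$
The first expression vanishes for $m\in\mathcal S$ and the second for $m\in\mathcal P$. By Proposition~\ref{criterion}, the triangles are balanced.

Each trapezoid is a balanced triangle with a balanced, possibly empty, subtriangle removed, so it is balanced. Finally, the cells of the lozenge with $i\leq m-1$ form $\Delta_{m-1}(0)$, and those with $i\geq m$ form $\nabla_m(m)$. Both triangles are balanced when $n\mid m$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{rem}
The positions given in \cite[Theorem~6.4]{Ch11} are also recovered. The Pascal triangles and lozenges there are ours. The Steinhaus triangles there are $(0,m,-2m)+T_m$ for $n\mid m$, and $(1,0,-m-1)+T_m$ for $3n\mid m+1$. These are translates of $\nabla_m(p)$, and the translations add respectively
$$
(3p,\ -3m,\ 3m-3p)\qquad\text{and}\qquad(3p-m-1,\ -m-1,\ 2m+2-3p)
$$
to the differences. All these numbers are multiples of $3n$, so by Proposition~\ref{closed} the terms are unchanged modulo $n$, up to one common sign. One may also multiply $\univ$ by any unit modulo $n$, since this only permutes the residue classes.

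In the arXiv version of that theorem, $m$ and $m+1$ are interchanged in the condition on the height of a Pascal trapezoid. This is a misprint, and the condition in \cite[Theorem~1.3]{Ch11}, proved above, is the correct one. Indeed, modulo $5$, the triangle $\Delta_9(0)$ is balanced, while the residue $1$ occurs only twice among the $15$ terms of $\Delta_5(0)$.
\end{rem}

\section{Conclusions and open problems}

\subsection{Further orders in the Molluzzo problem}

Formula \eqref{formula} does not involve $n$ and is not restricted to multiples $p$ of $n$. Other choices of $p$ give orders that Theorem~\ref{main} does not cover.

\begin{prop}\label{further}
Let $n$ be coprime to $6$, and let $m\geq1$ satisfy $m\equiv1\pmod3$ and $m\equiv0$ or $-1\pmod n$. Then the orbit of $\univ$ contains a Steinhaus triangle of order $m$ and a Pascal triangle of order $2m-1$ that are balanced modulo $n$.
\end{prop}

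\begin{proof}
Take $F$ and $s$ as in either case of Proposition~\ref{product}. Since $3$ is invertible modulo $n$, we can choose $p\geq m/2$ such that $n\mid s$. Also $3\nmid s$, because $s\equiv m$ or $m+1\pmod3$. Let $\zeta\neq1$ satisfy $\zeta^{3n}=1$; again $\zeta^2\neq1$. If $\zeta^n=1$, then $(1-\zeta^m)(1-\zeta^{m+1})=0$. Otherwise $\zeta^s=(\zeta^n)^{s/n}$ is a primitive cube root of unity, and $\zeta^{-s}+1+\zeta^s=0$. In both cases $P_F(\zeta)=0$, and Proposition~\ref{criterion} applies.
\end{proof}

For example, $\nabla_{10}(7)$ is balanced modulo $11$. If $n$ is a power of a prime greater than $3$, then Theorem~\ref{main} and Proposition~\ref{further} together cover five of the six admissible classes of $m$ modulo $3n$, for each kind of triangle.

\subsection{The remaining class}

For Steinhaus triangles, one admissible class is not reached by these arguments. Since the powers of $3$ are settled in \cite{Ch08}, a positive answer to the following question would solve the Molluzzo problem for all odd prime powers.

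\begin{prob}
Let $n$ be a power of a prime greater than $3$. Is there a Steinhaus triangle of order $m$ that is balanced modulo $n$, for every positive $m$ with $m\equiv-1\pmod n$ and $m\equiv0\pmod3$?
\end{prob}

\end{document}
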